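\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sw}{sw}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\iGL}{\mathit{GL}}
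\newcommand{\kac}{k^{\mathrm{ac}}}
\newcommand{\teps}{\tilde{\varepsilon}}

\begin{document}
\title{Langlands parameters of Swan conductor one\\ via a global $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai and Tsushima wrote down the Langlands parameters of the simple
supercuspidal representations of $\iGL_n$ over a local field whose residue
characteristic divides $n$. We give a short proof of their theorem.
In equal characteristic, the primitive representation underlying their
parameters extends to a rational function field, and its $L$-function on
$\Gm$ has degree one. The functional equation then gives the epsilon factors
of all tame twists at once, and Deligne's theory of close local fields
carries the result to mixed characteristic. Residue characteristic two
needs no separate treatment except in the evaluation of tame signs.
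\end{abstract}

\section*{Introduction}
Throughout, $K$ is a non-archimedean local field whose residue field $k$
has characteristic $p$. The local Langlands correspondence
(\cite{LRS}, \cite{HT}, \cite{Hen}) attaches an irreducible
$n$-dimensional representation of the Weil group $W_K$ to each irreducible
supercuspidal representation of $\iGL_n(K)$, but its proofs do not tell us
how to write this representation down. The first case beyond depth zero is
that of the simple supercuspidal representations of Gross--Reeder \cite{GR},
which are those of Swan conductor $1$. For $n$ prime to $p$, their
parameters are induced from characters and are described in \cite{BH05}
and \cite{AL}.

Suppose that $p$ divides $n$. Bushnell--Henniart \cite{BH14} characterized
the parameters by their determinants and local constants, and described
their restrictions to wild inertia. Imai--Tsushima \cite{IT} then
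constructed the parameters themselves. Write $n=dn'$, with $d$ a power of
$p$ and $n'$ prime to $p$. The simple supercuspidal representations
$\pi_{\zeta,\chi,c}$ are indexed by a root of unity $\zeta\in K$ of order
prime to $p$, a character $\chi$ of $k^\times$ and $c\in\bC^\times$.
For a totally ramified extension $E/K$ of degree $n'$ depending on $\zeta$,
the cohomology of the curve $x^p-x=y^{d+1}$ affords a $d$-dimensional
representation $\rho_E$ of $W_E$. Twisting it by an explicit tame character
and inducing to $W_K$ gives a representation $\tau_{\zeta,\chi,c}$.

\begin{thmn}[Imai--Tsushima]
The Langlands parameter of $\pi_{\zeta,\chi,c}$ is $\tau_{\zeta,\chi,c}$.
\end{thmn}

The difficulty is to find the epsilon factor of $\rho_E$, which is
primitive. In \cite{IT}, one passes to a tame extension over which $\rho_E$
is induced from a wildly ramified character. That character is studied by
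explicit class field theory, the Langlands constant of the wild extension
is computed from discriminants and Stiefel--Whitney classes, and a long
additional calculation is needed for $p=2$. Mieda \cite{Mie16} approaches
the parameters of simple supercuspidal representations in another way,
through non-abelian Lubin--Tate theory and affinoids in the Lubin--Tate
space at infinite level.

We prove the theorem, for all $K$ and all $n$ divisible by $p$, without
computing any wild local constant directly. The proof rests on three
observations.
\begin{itemize}
\item
For $E=k((t))$, the equations defining $\rho_E$ make sense over $k(t)$.
The resulting global representation has trace function
$u\mapsto-\sum_z\psi(z-uz^{d+1})$, up to normalization. Hence each of its
tame twists has an $L$-function of degree one on $\Gm$, whose leading
coefficient is given by a quotient of two Gauss sums.
\item
The same quotient appears in the local constant at the tame place
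$t=\infty$. It cancels in the functional equation, and what remains is the
local constant at $t=0$. This gives the conductor, the refined Swan
conductor and the root number of $\rho_E$ in one formula.
\item
Once the epsilon factors of all tame twists are known, the determinant is
needed only on the inertia group.
\end{itemize}

As in \cite{IT}, we use the results of \cite{BH14} on the automorphic side
and Deligne's theory of close local fields \cite{Del84}. The product
formula appears in \cite{IT} in rank one, to compute a determinant. We use
it for complex representations of a global Weil group, where it follows
from the rank one case by Brauer induction.

Several of the ideas come from elsewhere. Determining a local constant
from a global functional equation goes back to Deligne \cite{Del73}.
In equal characteristic, Katz \cite[8.7]{Kat88} relates the representations
of Swan conductor $1$ to Kloosterman sheaves, whose Mellin transforms are
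products of Gauss sums. The Heisenberg monodromy of the sums
$\sum_z\psi(z^{d+1}+uz)$ is due to Pink and Sawin (see the supplements to
\cite{Kat18}), and the image of inertia for Kloosterman sheaves of rank
divisible by $p$ is studied in \cite{KT} and \cite{Gao}. The closest
argument to ours is that of Mieda \cite{Mie19}, who finds the Swan
conductor of the exterior square of a representation of Swan conductor $1$
by passing to $k((t))$ and computing the degree of an $L$-function on
$\Gm$. There it is enough to know the representation on wild inertia.
Here we follow a specific representation of the whole Weil group through
both steps, and use the leading coefficient of the $L$-function as well as
its degree.

In Section \ref{sec:Gal}, we recall the definition of $\tau_{\zeta,\chi,c}$
and interpret it in characteristic $p$ as a twisting of the curve.
In Section \ref{sec:LLC}, we define $\pi_{\zeta,\chi,c}$ and reduce the
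theorem to three conditions. Section \ref{sec:tame} treats tame epsilon
factors. The global calculation is in Section \ref{sec:glob}, and
Section \ref{sec:close} transfers it to an arbitrary local field.
In Section \ref{sec:end}, we check the three conditions.

\subsection*{Notation}
We write $|k|=q=p^f$ and $n=dn'$, where $d=p^e$, $e\ge1$ and $p\nmid n'$.
We fix an algebraic closure $\kac$ of $k$, and $k_m\subset\kac$ is the
extension of degree $m$. Let $\psi_0$ be the character of $\bF_p$ with
$\psi_0(1)=\exp(2\pi\sqrt{-1}/p)$, and
$\psi_{k_m}=\psi_0\circ\Tr_{k_m/\bF_p}$. For a character $\eta$ of
$k_m^\times$, we put
\[
 G(\eta)=-\sum_{x\in k_m^\times}\eta(x)\psi_{k_m}(x),
\]
so that $G(1)=1$. For a character $\eta$ of $k^\times$, we have the
Hasse--Davenport relation $G(\eta\circ\Nr_{k_m/k})=G(\eta)^m$, and
$G(\eta)G(\eta^{-1})=\eta(-1)q$ if $\eta\neq1$. Let $\kappa$ be the
character of $k^\times$ of order $2$ if $p\ne2$, and $\kappa=1$ if $p=2$.

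For a non-archimedean local field $E$, we use the following conventions.
\begin{itemize}
\item $\cO_E\supset\fp_E$ are the valuation ring and its maximal ideal,
$U_E^1=1+\fp_E$, and a bar denotes the residue class.
\item $W_E\supset I_E\supset P_E\supset I_E^1$ are the Weil group, the
inertia group, the wild inertia group and the ramification group of upper
index $1$. Representations of Weil groups are smooth, complex and
finite-dimensional.
\item Characters of $W_E$ and of $E^\times$ are identified by the
reciprocity map which sends uniformizers to geometric Frobenius elements.
\item If the residue field of $E$ is $k_m$, an additive character $\Psi$
of $E$ is called \emph{standard} if $\Psi(x)=\psi_{k_m}(\bar x)$ for
$x\in\cO_E$.
\end{itemize}
We fix a uniformizer $\varpi$ and a standard character $\psi_K$ of $K$.
We also fix a prime $\ell\ne p$ and identify $\Ql$ with $\bC$.

\section{Galois representations}\label{sec:Gal}
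\subsection{Construction}\label{ssec:const}
The definitions in this subsection are those of \cite[2.2]{IT}. We put
$S(X)=\sum_{i=0}^{e-1}X^{p^i}$. In characteristic $p$, this polynomial is
additive and $S(X)^p-S(X)=X^d-X$. The triples $(a,b,c)\in(\kac)^3$ with
\[
 a^{d+1}=1,\qquad b^{d^2}+b=0,\qquad c^p-c+b^{d+1}=0
\]
form a group $Q$ of order $r=pd^2(d+1)$ under
\[
 (a_1,b_1,c_1)(a_2,b_2,c_2)
 =\bigl(a_1a_2,\ b_1+a_1b_2,\ c_1+c_2+S(a_1b_1^db_2)\bigr).
\]
It is the semidirect product of its Sylow $p$-subgroup $Q_0=\{(1,b,c)\}$
and of $\mu_{d+1}=\{(a,0,0)\}$. We form $Q\rtimes\bZ$ by letting
$m\in\bZ$ raise the coordinates to the power $p^{-m}$, and write $\Fr(m)$
for the element $(1,m)$. On the affine curve $C\colon x^p-x=y^{d+1}$ over
$\kac$, there is the right action
\begin{equation}\label{eq:actC}
\begin{aligned}
 (x,y)(a,b,c)&=\bigl(x+S(by)+c,\ a(y+b^d)\bigr),\\
 (x,y)\Fr(1)&=(x^p,y^p).
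\end{aligned}
\end{equation}
By pullback, $Q\rtimes\bZ$ acts on $H^1_{\mathrm c}(C,\Ql)$. Let $V$ be
the summand on which $(1,0,c)$ acts by $\psi_0(c)$ for all $c\in\bF_p$.
In other words,
$V=H^1_{\mathrm c}(\bA^1_{\kac},\pi^*\cL_{\psi_0})$, where
$\pi(y)=y^{d+1}$ and $\cL_{\psi_0}$ is the Artin--Schreier sheaf.

\begin{lem}\label{lem:V}
The restriction of $V$ to $\mu_{d+1}$ is the sum of the $d$ non-trivial
characters, each with multiplicity one.
\end{lem}
\begin{proof}
Under $\mu_{d+1}$, the sheaf $\pi_*\Ql$ is the sum of the constant sheaf
and, for each character $\theta\ne1$, the extension by zero of a Kummer
sheaf $\cK_\theta$ on $\Gm$. Over $\kac$, we have
$H^1_{\mathrm c}(\bA^1,\cL_{\psi_0})=0$ and
$\dim H^1_{\mathrm c}(\Gm,\cL_{\psi_0}\otimes\cK_\theta)=1$ by
\cite[Sommes trig., 2.7 and 4.2]{Del77}. The projection formula gives the
lemma.
\end{proof}

Let $E$ be any local field with residue field $k$, and $\varphi$ a
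uniformizer of $E$. In a separable closure, we choose a solution of
\begin{equation}\label{eq:abg}
 \alpha^{d+1}=-\varphi,\qquad \beta^{d^2}+\beta=-\alpha^{-1},\qquad
 \gamma^p-\gamma=\beta^{d+1}.
\end{equation}
For $\sigma\in W_E$, let $n_\sigma$ be the integer such that $\sigma$ acts
on $\kac$ by $x\mapsto x^{q^{-n_\sigma}}$, and put
\begin{equation}\label{eq:abc}
 a_\sigma=\frac{\sigma(\alpha)}{\alpha},\quad
 b_\sigma=a_\sigma\sigma(\beta)-\beta,\quad
 c_\sigma=\sigma(\gamma)-\gamma+S\bigl(b_\sigma^d(\beta+b_\sigma)\bigr).
\end{equation}
These elements are integral, and
\[
 \Theta_E\colon W_E\to Q\rtimes\bZ;\quad
 \sigma\mapsto\bigl((\bar a_\sigma,\bar b_\sigma,\bar c_\sigma),fn_\sigma\bigr)
\]
is a homomorphism. (We will recover both facts, in Subsection
\ref{ssec:L} for $E=k((t))$ and in Lemma \ref{lem:Theta} in general.)
We define $\rho_E$ by letting $\sigma$ act on $V$ as
$q^{-n_\sigma/2}\Theta_E(\sigma)$.

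Now take $\zeta\in\mu_{q-1}(K)$, a character $\chi$ of $k^\times$ and
$c\in\bC^\times$. We apply the construction to $E=K(\varphi)$, where
$\varphi^{n'}=\zeta\varpi$. For odd $p$, let $\epsilon(p)$ be $1$ or
$\sqrt{-1}$ according as $p\equiv1$ or $3\pmod 4$. We put
\[
 \theta(\sigma)=\begin{cases}
 a_\sigma^{(d+1)/2}\in\{\pm1\}&\text{if }p\ne2,\\ 1&\text{if }p=2,
 \end{cases}
 \qquad
 R=\begin{cases}
 \bigl(-\epsilon(p)\bigl(\frac{-2n'}{p}\bigr)\bigr)^n&\text{if }p\ne2,\\
 (-1)^{n(n-2)/8}&\text{if }p=2.
 \end{cases}
\]
Let $\xi$ be the product of $\theta^n$ and the character
$\varphi^mx\mapsto(R^fc)^m\chi(\bar x^{1/d})$ of $E^\times$, where
$m\in\bZ$ and $x\in\cO_E^\times$. Then $\rho_E\otimes\xi$ is the
representation called $\tau_{n,\zeta,\chi,c}$ in \cite{IT}, and
\[
 \tau_{\zeta,\chi,c}=\Ind_{E/K}(\rho_E\otimes\xi).
\]
For odd $p$, the character $\theta$ belongs to the ramified quadratic
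extension $E(\sqrt{-\varphi})$, from which $\varphi$ is a norm. Therefore,
for every $p$,
\begin{equation}\label{eq:xi}
 \xi(\varphi)=R^fc,\qquad
 \xi(x)=\kappa(\bar x)^n\chi(\bar x^{1/d})\quad\text{for }x\in\cO_E^\times.
\end{equation}

\subsection{Twisted curve}
Let $\Omega$ be a separably closed field containing $\kac$. For
$u\in\Omega^\times$, let $\Sigma_u$ be the set of solutions
$A=(\alpha,\beta,\gamma)\in\Omega^3$ of \eqref{eq:abg} with $u$ in place
of $\varphi$, and let $C_u$ be the affine curve
\[
 w^p-w=z-uz^{d+1}.
\]

\begin{lem}\label{lem:twist}
{\rm 1.} The group $Q$ acts simply transitively on $\Sigma_u$ on the right
by
\begin{equation}\label{eq:actS}
 (\alpha,\beta,\gamma)(a,b,c)=
 \Bigl(a\alpha,\ a^{-1}(\beta+b),\ \gamma+c-S\bigl(b^d(\beta+b)\bigr)\Bigr).
\end{equation}
{\rm 2.} For $A=(\alpha,\beta,\gamma)\in\Sigma_u$, the formulas
\[
 h=y-\beta^d,\qquad w=x-\gamma^d-S(\beta h),\qquad z=-h/\alpha
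\]
define an isomorphism $j_A\colon C_\Omega\to C_u$. We have
$j_{Ag}(Pg)=j_A(P)$ for $g\in Q$ and every point $P$ of $C_\Omega$.
\end{lem}
\begin{proof}
The right hand side of \eqref{eq:actS} satisfies the first two equations
of \eqref{eq:abg}, because $a^{d+1}=1$, $a^{d^2}=a$ and $b^{d^2}=-b$.
The third equation says that $(\gamma^d,\beta^d)$ lies on $C$. Since
$a^{-d}=a$ and $c^d=c-S(b^{d+1})$, the injective map
$A\mapsto(\gamma^d,\beta^d)$ turns \eqref{eq:actS} into \eqref{eq:actC}.
Hence \eqref{eq:actS} is an action on $\Sigma_u$. It is visibly free, and
$|\Sigma_u|=r=|Q|$ as the three equations are separable. This proves 1.

Expanding $y^{d+1}=(\beta^{d^2}+h^d)(\beta^d+h)$, we find on $C$ that
\[
 w^p-w=y^{d+1}-\beta^{d^2+d}-\beta^dh^d+\beta h
 =(\beta^{d^2}+\beta)h+h^{d+1}=z-uz^{d+1}.
\]
The substitution is invertible, so $j_A$ is an isomorphism. When $(a,b,c)$
acts on both $A$ and $P$, the points $(\gamma^d,\beta^d)$ and $(x,y)$ both
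move by \eqref{eq:actC}. Thus $h$ and $\alpha$ are multiplied by $a$,
while $x-\gamma^d$ and $S(\beta h)$ both increase by $S(bh)$. So $z$ and
$w$ do not change.
\end{proof}

\section{Local Langlands correspondence}\label{sec:LLC}
Let $\mathcal U\subset\iGL_n(\cO_K)$ be the group of matrices which are
upper triangular and unipotent modulo $\fp_K$. We put
\[
 \varphi_\zeta=\begin{pmatrix}0&I_{n-1}\\ \zeta\varpi&0\end{pmatrix},
 \qquad
 \epsilon_0=\begin{cases}(n'+1)/2&\text{if }d=2,\\0&\text{if }d\ne2.\end{cases}
\]
Following \cite[3.2]{IT}, let $\pi_{\zeta,\chi,c}$ be the representation of
$\iGL_n(K)$ compactly induced from the character $\Lambda$ of
$\varphi_\zeta^{\bZ}\cO_K^\times\mathcal U$ given by
\[
 \Lambda(\varphi_\zeta)=(-1)^{n-1+\epsilon_0f}c,\quad
 \Lambda(x)=\chi(\bar x),\quad
 \Lambda(y)=\psi_K\bigl(\tr((n'\varphi_\zeta)^{-1}(y-1))\bigr)
\]
for $x\in\cO_K^\times$ and $y\in\mathcal U$. Our goal is the following.

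\begin{thm}\label{thm:main}
The representation $\tau_{\zeta,\chi,c}$ is irreducible, and it is the
Langlands parameter of $\pi_{\zeta,\chi,c}$.
\end{thm}

Epsilon factors are taken with respect to self-dual measures. On either
side of the correspondence, $\varepsilon(\,\cdot\,,s,\psi_K)$ is a monomial
in $q^{-s}$, and we write $\sw(\,\cdot\,)$ for its degree. For an
irreducible representation of $W_K$ which is non-trivial on $P_K$, this
degree is the Swan conductor, a positive integer.

\begin{prop}[{\cite[2.1 and 2.2]{BH14}}]\label{prop:BH}
The representations $\pi_{\zeta,\chi,c}$ are the irreducible supercuspidal
representations of $\iGL_n(K)$ with $\sw=1$. For every tame character
$\omega$ of $K^\times$, the factor
$\varepsilon(\pi_{\zeta,\chi,c}\otimes(\omega\circ\det),s,\psi_K)$ equals
\begin{equation}\label{eq:target}
 (-1)^{n-1+\epsilon_0f}\,\chi(n')\,c\;
 \omega\bigl((-1)^{n-1}n'^{\,n}\zeta\varpi\bigr)\,q^{1/2-s}.
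\end{equation}
\end{prop}

Indeed, the value at $s=1/2$ given in \cite[2.2 Lemma]{BH14} is
$\omega(\det Y)^{-1}\Lambda(Y)^{-1}\psi_K(\tr Y)$ with
$Y=(n'\varphi_\zeta)^{-1}$, and $\tr Y=0$. The next criterion is a variant
of \cite[2.3 Proposition]{BH14} in which the determinant is prescribed
only on units.

\begin{prop}\label{prop:char}
Let $\tau$ be an $n$-dimensional representation of $W_K$ such that
\begin{enumerate}
\item[\rm(i)] $\tau$ has no non-zero $P_K$-fixed vector,
\item[\rm(ii)] $\det\tau(x)=\chi(\bar x)$ for $x\in\cO_K^\times$,
\item[\rm(iii)] $\varepsilon(\tau\otimes\omega,s,\psi_K)$ equals
\eqref{eq:target} for every tame character $\omega$ of $K^\times$.
\end{enumerate}
Then $\tau$ is irreducible, and it is the Langlands parameter of
$\pi_{\zeta,\chi,c}$.
\end{prop}
\begin{proof}
Every composition factor of $\tau$ has $\sw\ge1$ by (i), and $\sw(\tau)=1$
by (iii). So $\tau$ is irreducible. The correspondence respects twists and
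epsilon factors, and matches determinants with central characters. By
Proposition \ref{prop:BH}, $\tau$ is therefore the parameter of some
$\pi_{\zeta',\chi',c'}$. We get $\chi'=\chi$ from (ii), then $c'=c$ from
(iii) with $\omega=1$, and finally $\omega(\zeta')=\omega(\zeta)$ for all
tame $\omega$, which means $\zeta'=\zeta$.
\end{proof}

\section{Tame epsilon factors}\label{sec:tame}
The results of this section are classical (see \cite[\S5]{Del73} and
\cite[10.1]{BF}). We derive them in the form that we need.

Let $E$ be a local field with residue field $k$, and $\Psi$ a non-trivial
additive character of $E$. For a finite separable extension $L/E$, we put
$\Psi_L=\Psi\circ\Tr_{L/E}$ and $\delta_{L/E}=\det\Ind_{L/E}1$, and write
$\lambda(L/E,\Psi)$ for the Langlands constant. For representations $\tau$
of $W_E$ and $\tau'$ of $W_L$, and for $b\in\cO_E^\times$, we have by
\cite[29.2, 29.4 and 30.4]{BH06}
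\begin{gather}
 \varepsilon(\tau,s,\Psi(b\,\cdot))=\det\tau(b)\,\varepsilon(\tau,s,\Psi),
 \label{eq:scale}\\
 \varepsilon(\Ind_{L/E}\tau',s,\Psi)
 =\lambda(L/E,\Psi)^{\dim\tau'}\varepsilon(\tau',s,\Psi_L),\label{eq:ind}\\
 \lambda(L/E,\Psi)^2=\delta_{L/E}(-1),\qquad
 \det\Ind_{L/E}\tau'=\delta_{L/E}^{\dim\tau'}\cdot(\det\tau')|_{E^\times}.
 \label{eq:det}
\end{gather}
We will also use Deligne's modified factor
\[
 \teps(\tau,s,\Psi)=\varepsilon(\tau,s,\Psi)
 \det\bigl(-q^{-s}\Frob\,;\,\tau^{I_E}\bigr),
\]
where $\Frob$ is the geometric Frobenius element. The second factor is the
leading term of the polynomial $L(\tau,s)^{-1}$ in $q^{-s}$. Since
$L$-factors are multiplicative and invariant under induction, $\teps$ is
multiplicative and satisfies \eqref{eq:scale} and \eqref{eq:ind}.

In the rest of this section, $\Psi$ is standard. For a tame character
$\mu$, let $\bar\mu$ be the character of the residue field induced by its
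restriction to the units. The formulas of \cite[23.5]{BH06} give
$\teps(\mu,s,\Psi)=-q^{-1/2}G(\bar\mu^{-1})$ for every tame character
$\mu$ of $E^\times$, ramified or not. If $E_m/E$ is unramified of degree
$m$, then $\Ind_{E_m/E}1$ is a sum of unramified characters, so
$\lambda(E_m/E,\Psi)=(-1)^{m-1}$. Hence, for a tame character $\mu$ of
$E_m^\times$,
\begin{equation}\label{eq:tame}
 \teps(\Ind_{E_m/E}\mu,s,\Psi)=(-q^{-1/2})^mG(\bar\mu^{-1}).
\end{equation}

\begin{lem}\label{lem:inertia}
For a tame representation $\tau$ of $W_E$, the factor $\teps(\tau,s,\Psi)$
depends only on $\tau|_{I_E}$.
\end{lem}
\begin{proof}
An irreducible tame representation has the form $\Ind_{E_m/E}\mu$. Its
restriction to $I_E$ is the sum of the characters in one Frobenius orbit
of length $m$. This orbit determines $\bar\mu$ up to $\Gal(k_m/k)$, and
hence determines \eqref{eq:tame}.
\end{proof}

For odd $p$, we put $\fg=-\kappa(2)q^{-1/2}G(\kappa)$, so that
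$\fg^2=\kappa(-1)$. For a positive integer $m$ prime to $p$, we put
\[
 \lambda_m=\begin{cases}\kappa(m)\fg^{m-1}&\text{if }p\ne2,\\
 \bigl(\frac qm\bigr)&\text{if }p=2,\end{cases}
\]
where $\bigl(\frac qm\bigr)$ is the Jacobi symbol.

\begin{lem}\label{lem:lambda}
Let $L/E$ be totally ramified of degree $m$ prime to $p$. Then
$\delta_{L/E}(x)=\kappa(\bar x)^{m-1}$ for $x\in\cO_E^\times$, and
$\lambda(L/E,\Psi)=\lambda_m$.
\end{lem}
\begin{proof}
On $I_E$, the representation $\Ind_{L/E}1$ is the regular representation
of the cyclic quotient of order $m$. Its determinant is trivial for odd
$m$ and has order $2$ for even $m$. This proves the first assertion.

If $m=m_1m_2$, there is an intermediate field $M$ of degree $m_1$ over
$E$, and $\Psi_M=\Psi'(m_1\,\cdot)$ with $\Psi'$ standard. By
\eqref{eq:scale}, \eqref{eq:ind} and the first assertion,
\[
 \lambda(L/E,\Psi)
 =\lambda(M/E,\Psi)^{m_2}\,\kappa(m_1)^{m_2-1}\,\lambda(L/M,\Psi').
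\]
The numbers $\lambda_m$ satisfy the same relation, so we may assume that
$m$ is prime. Write
$\Ind_{L/E}1=1\oplus\bigoplus_i\Ind_{E_{f_i}/E}\mu_i$, where
$\sum_if_i=m-1$ and each $\bar\mu_i$ has order $m$. As
$\teps(1,s,\Psi)=\teps(1,s,\Psi_L)$, formula \eqref{eq:tame} gives
\[
 \lambda(L/E,\Psi)=(-q^{-1/2})^{m-1}\prod_iG(\bar\mu_i^{-1}).
\]
For $m=2$, this is $\lambda_2$. For odd $m$, the left hand side is $\pm1$
by \eqref{eq:det}, and each Gauss sum is congruent to $G(1)=1$ modulo a
prime above $m$. Hence $\lambda(L/E,\Psi)=\bigl(\frac qm\bigr)$ by Euler's
criterion. If $p$ is odd, this equals
$\kappa(m)\kappa(-1)^{(m-1)/2}=\lambda_m$ by quadratic reciprocity.
\end{proof}

\section{Rational function field}\label{sec:glob}
In this section, we compute the epsilon factors of the tame twists of
$\rho_E$ for $E=k((t))$ and $\varphi=t$. We put $F=k(t)$. Its completions
at $t=0$ and $t=\infty$ are denoted by $F_0$ and $F_\infty$, and subscripts
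also indicate local components.

\subsection{$L$-function}\label{ssec:L}
We fix $A\in\Sigma_t$ in a separable closure of $F$. For $\sigma\in W_F$,
we define $n_\sigma$ as before by the action on $\kac$. By Lemma
\ref{lem:twist}, there is a unique $g_\sigma\in Q$ with
$\sigma(A)=Ag_\sigma$. Since
$g_{\sigma_1\sigma_2}=g_{\sigma_1}\sigma_1(g_{\sigma_2})$, the map
\[
 \Theta_F\colon W_F\to Q\rtimes\bZ;\quad\sigma\mapsto(g_\sigma,fn_\sigma)
\]
is a homomorphism. Another choice of $A$ conjugates it by an element of
$Q$. Let $\rho$ be the representation of $W_F$ on $V$ given by
$q^{-n_\sigma/2}\Theta_F(\sigma)$. By \eqref{eq:actS}, the coordinates of
$g_\sigma$ are the elements $a_\sigma,b_\sigma,c_\sigma$ of
\eqref{eq:abc}. Hence $\Theta_F$ restricts to $\Theta_{F_0}$, and the
component $\rho_0$ is $\rho_{F_0}$.

\begin{lem}\label{lem:infty}
Let $L=F_\infty(\alpha)$, which is totally ramified of degree $d+1$ over
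$F_\infty$. Then $\rho_\infty\oplus1$ and $\Ind_{L/F_\infty}1$ have
isomorphic restrictions to $I_{F_\infty}$.
\end{lem}
\begin{proof}
As $\alpha^{-1}\in\fp_L$, Hensel's lemma allows us to choose $A$ with
$\beta,\gamma\in\fp_L$. For $\sigma\in I_{F_\infty}$, the constants
$b_\sigma$ and $c_\sigma$ then have positive valuation, so they vanish.
Thus $\Theta_F(\sigma)=\sigma(\alpha)/\alpha\in\mu_{d+1}$, and Lemma
\ref{lem:V} applies.
\end{proof}

For $u\in k_m^\times$ lying over a place $v$ of $F$, we put
$\Frob_u=\Frob_v^{m/\deg v}$.

\begin{lem}\label{lem:trace}
The representation $\rho$ is unramified outside $0$ and $\infty$, and for
$u\in k_m^\times$ we have
\[
 \tr\rho(\Frob_u)=-q^{-m/2}\sum_{z\in k_m}\psi_{k_m}(z-uz^{d+1}).
\]
\end{lem}
\begin{proof}
Choose a place of the separable closure over the place $t=u$ of
$\kac(t)$. Reduction at this place is a $Q$-equivariant map
$\Sigma_t\to\Sigma_u$, hence a bijection. So inertia fixes $A$, and $\rho$
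is unramified there.

Let $B\in\Sigma_u$ be the reduction of $A$, let $\Phi$ denote raising all
coordinates to the power $q^m$, and write $\Theta_F(\Frob_u)=(g,fm)$. Then
$\Phi(Bg)=B$, and $(g,fm)$ acts on $C$ by $P\mapsto\Phi(Pg)$. The formulas
in Lemma \ref{lem:twist}.2 have coefficients in $\bF_p$, so
\[
 j_B(\Phi(Pg))=\Phi(j_{Bg}(Pg))=\Phi(j_B(P)).
\]
Thus $j_B$ carries $(g,fm)$ to the Frobenius endomorphism of $C_u$ over
$k_m$. It also carries $(1,0,c)$ to the translation $w\mapsto w+c$. Hence
the trace of $(g,fm)$ on $V$ is the trace of Frobenius on the
$\psi_0$-part of $H^1_{\mathrm c}(C_u,\Ql)$. The $\psi_0$-parts of
$H^0_{\mathrm c}$ and $H^2_{\mathrm c}$ vanish, because $C_u$ is an
irreducible affine curve. The Grothendieck--Lefschetz trace formula now
gives the result.
\end{proof}

Let $\eta$ be a character of $k^\times$. For $v=0,\infty$ and
$x\in F_v^\times$, let $\mathrm{lc}_v(x)\in k^\times$ be the first
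non-zero coefficient of $x$ as a Laurent series in $t$ or $t^{-1}$,
respectively. For any other place $v$, let $f_v\in k[t]$ be the
corresponding monic irreducible polynomial. We put
\[
 \tilde\eta_0=\eta\circ\mathrm{lc}_0,\qquad
 \tilde\eta_\infty=\eta^{-1}\circ\mathrm{lc}_\infty,\qquad
 \tilde\eta_v(x)=\eta(f_v(0))^{-v(x)}.
\]
The product $\tilde\eta$ of these characters is trivial on $k^\times$, on
$t$ and on every $f_v$. So it is an idele class character of $F$, and
$\tilde\eta(\Frob_u)=\eta(\Nr_{k_m/k}(-u))^{-1}$. We write $L^\circ$ for
the Euler product over the places other than $0$ and $\infty$.

\begin{lem}\label{lem:L}
We have $L^\circ(\rho\otimes\tilde\eta,s)=1-Jq^{1/2-s}$, where
\[
 J=\eta(-1)\,G(\eta^{d+1})/G(\eta)\neq0.
\]
\end{lem}
\begin{proof}
Put $\eta_m=\eta\circ\Nr_{k_m/k}$. By Lemma \ref{lem:trace}, the logarithm
of the left hand side is $-\sum_{m\ge1}T_m\,q^{-m(s+1/2)}/m$, where
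\[
 T_m=\sum_{u\in k_m^\times}\ \sum_{z\in k_m}
 \eta_m(-u)^{-1}\psi_{k_m}(z-uz^{d+1}).
\]
For $z\ne0$, we take $-uz^{d+1}$ as a new variable in place of $u$. These
terms add up to
$G(\eta_m^{-1})G(\eta_m^{d+1})=\bigl(G(\eta^{-1})G(\eta^{d+1})\bigr)^m$.
The terms with $z=0$ add up to $0$ if $\eta\ne1$, and to $q^m-1$ if
$\eta=1$. In both cases $T_m=(qJ)^m$.
\end{proof}

\subsection{Product formula}
The characters $\Psi_v(x)=\psi_k(\Tr_{k(v)/k}\Res_v(x\,dt/t))$ are the
components of a character of the adeles of $F$ which is trivial on $F$.
For a representation $\tau$ of $W_F$, the functional equation
(\cite[5.11]{Del73}, \cite[(3.5)]{Tat}) reads
\begin{equation}\label{eq:FE}
 L(\tau,s)=L(\tau^\vee,1-s)\prod_v\varepsilon(\tau_v,s,\Psi_v).
\end{equation}
Note that $\Psi_0$ and $\Psi_\infty^{-1}$ are standard. At the other
places, $dt/t$ has neither a zero nor a pole, so
$\varepsilon(\tau_v,s,\Psi_v)=1$ if $\tau_v$ is unramified.

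\begin{prop}\label{prop:eqchar}
For every tame character $\mu$ of $F_0^\times$, we have
\[
 \varepsilon(\rho_{F_0}\otimes\mu,s,\Psi_0)=-\lambda_{d+1}\,\mu(t)\,q^{1/2-s}.
\]
\end{prop}
\begin{proof}
An unramified twist amounts to a translation of $s$, so we may assume that
$\mu=\tilde\eta_0$ with $\eta=\bar\mu$. We apply \eqref{eq:FE} to
$\tau=\rho\otimes\tilde\eta$ and obtain
\[
 L^\circ(\tau,s)=L(\tau^\vee,1-s)\prod_{v=0,\infty}
 \frac{\varepsilon(\tau_v,s,\Psi_v)}{L(\tau_v,s)}.
\]
As $s\to-\infty$, the Euler product $L(\tau^\vee,1-s)$ tends to $1$.
Comparing the leading terms in $q^{-s}$ and using Lemma \ref{lem:L}, we
get
\begin{equation}\label{eq:lead}
 -Jq^{1/2-s}=\teps(\tau_0,s,\Psi_0)\,\teps(\tau_\infty,s,\Psi_\infty).
\end{equation}

Put $\Psi=\Psi_\infty^{-1}$ and let $L$ be as in Lemma \ref{lem:infty}.
Then $\Psi_L$ is standard, since $d+1\equiv1\pmod p$. By Lemmas
\ref{lem:infty}, \ref{lem:inertia} and \ref{lem:lambda},
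\[
 \teps(\tau_\infty,s,\Psi)
 =\frac{\teps(\Ind_{L/F_\infty}(\tilde\eta_\infty\circ\Nr_{L/F_\infty}),s,\Psi)}
 {\teps(\tilde\eta_\infty,s,\Psi)}
 =\lambda_{d+1}\frac{G(\eta^{d+1})}{G(\eta)}.
\]
Moreover,
$\det\tau_\infty(-1)=\delta_{L/F_\infty}(-1)\eta(-1)^d
=\lambda_{d+1}^{-2}\eta(-1)$ by Lemma \ref{lem:infty} and \eqref{eq:det}.
Hence $\teps(\tau_\infty,s,\Psi_\infty)=\lambda_{d+1}^{-1}J$ by
\eqref{eq:scale}. So $J$ cancels in \eqref{eq:lead}, and
$\teps(\tau_0,s,\Psi_0)=-\lambda_{d+1}q^{1/2-s}$.

It remains to see that $\tau_0$ has no inertia invariants. By
\eqref{eq:abg}, the element $\beta^{d/p}/\gamma$ has $t$-adic valuation
$1/r$. So $I_{F_0}$ acts transitively on $\Sigma_t$, that is,
$\Theta_{F_0}(I_{F_0})=Q$. Then $\Theta_{F_0}(P_{F_0})=Q_0$ contains
$(1,0,1)$, which acts on $V$ by the scalar $\psi_0(1)\ne1$.
\end{proof}

\section{Close local fields}\label{sec:close}
Let $E$ be any local field with residue field $k$ and uniformizer
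$\varphi$, and let $E'=k((t))$. We compare $\rho_E$ with $\rho_{E'}$ by
the following case of Deligne's theory. For ramification groups and the
Herbrand function $\phi$, see \cite[IV]{Ser}.

\begin{thm}[{\cite[2.8, 3.5, 3.6.1 and 3.7.1]{Del84}}]\label{thm:Del}
Let $N/E$ and $N'/E'$ be finite separable extensions with the same residue
extension $k'/k$ and the same ramification index $r$. Let $\Pi$ and $\Pi'$
be uniformizers of $N$ and $N'$, and use them to identify both
$\cO_N/\fp_N^r$ and $\cO_{N'}/\fp_{N'}^r$ with $k'[X]/(X^r)$. Assume that
\begin{itemize}
\item $\varphi/\Pi^r$ and $t/\Pi'^r$ have the same image in $k'[X]/(X^r)$,
\item $N'/E'$ is Galois, and $j$ is a positive integer with
$\Gal(N'/E')_j=1$ and $\phi_{N'/E'}(j)<1$.
\end{itemize}
Then $N/E$ is Galois, $I_E^1$ fixes $N$, and there is an isomorphism
$\sigma\mapsto\sigma'$ from $W_E/I_E^1$ to $W_{E'}/I_{E'}^1$ with the
following properties.
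\begin{enumerate}
\item[\rm 1.] $\sigma(\Pi)/\Pi$ and $\sigma'(\Pi')/\Pi'$ agree modulo $X^j$.
\item[\rm 2.] The induced isomorphism
$E^\times/U_E^1\to E'^\times/U_{E'}^1$ is the identity on $k^\times$ and
sends $\varphi$ to $t$. In particular, $n_\sigma=n_{\sigma'}$.
\item[\rm 3.] Corresponding representations have the same epsilon factors
with respect to standard characters of $E$ and $E'$.
\end{enumerate}
\end{thm}

In the language of \cite{Del84}, the first assumption identifies the
extensions of triples $\mathrm{Tr}_1(E)\to\mathrm{Tr}_r(N)$ and
$\mathrm{Tr}_1(E')\to\mathrm{Tr}_r(N')$, and the second makes them at most
$1$-ramified. Under the equivalence of \cite[2.8]{Del84}, corresponding
automorphisms agree to the relative precision $\phi_{N'/E'}^{-1}(1)>j$,
which is property 1.

Take a finite extension $k'/k$ containing the coordinates of all elements
of $Q$. Let $N$ be generated by $\alpha,\beta,\gamma$ over the unramified
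extension of $E$ with residue field $k'$. We put
\[
 \Pi=\beta^{d/p}/\gamma.
\]
We define $N'$ and $\Pi'$ in the same way from $E'$ and $t$.

\begin{lem}\label{lem:univ}
The extension $N/E$ has residue field $k'$ and ramification index
$r=pd^2(d+1)$, and $\Pi$ is a uniformizer of $N$. The units
\[
 \Pi^{-pd^2}\alpha,\qquad\Pi^p\beta,\qquad\Pi^{d+1}\gamma,\qquad\Pi^{-r}\varphi
\]
are the values at $\Pi$ of power series in $\bZ[[X]]^\times$ which depend
only on $p$ and $d$.
\end{lem}
\begin{proof}
If $\varphi$ has valuation $r$, then $\alpha,\beta,\gamma,\Pi$ have
valuations $pd^2$, $-p$, $-(d+1)$, $1$ by \eqref{eq:abg}. As
$\alpha,\beta,\gamma$ generate an extension of degree at most $r$, the
first assertion follows. Substituting $\gamma=\beta^{d/p}/\Pi$ in the last
equation of \eqref{eq:abg}, we see that $Y=\beta^{-1}$ satisfies
\[
 Y=\Pi^p+\Pi^{p-1}Y^{d+1-d/p}.
\]
Iteration gives $Y=\Pi^pU(\Pi)$ with $U\in1+X\bZ[[X]]$ depending only on
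$p$ and $d$. The other three series come from $\gamma=\beta^{d/p}/\Pi$,
$\alpha=-(\beta^{d^2}+\beta)^{-1}$ and $\varphi=-\alpha^{d+1}$.
\end{proof}

\begin{lem}\label{lem:ram}
The assumptions of Theorem \ref{thm:Del} hold with $j=2d+2$.
\end{lem}
\begin{proof}
The first one follows from Lemma \ref{lem:univ}. By Lemmas
\ref{lem:twist}.1 and \ref{lem:univ}, $N'/E'$ is Galois, say with group
$\Gamma$, and $\Theta_{E'}$ identifies $\Gamma_0$ with $Q$ and $\Gamma_1$
with $Q_0$. Let $\sigma=(1,b,c)$ lie in $\Gamma_i$ with $i\ge1$. Then
\[
 \sigma(\gamma)-\gamma=c-S\bigl(b^d(\beta+b)\bigr)
\]
has valuation at least $i-(d+1)$ in $N'$. The right hand side has
valuation $-d$ if $b\ne0$, and valuation $0$ if $b=0$ and $c\neq0$. Hence
$|\Gamma_2|\le p$ and $\Gamma_{d+2}=1$. Finally,
\[
 \phi_{N'/E'}(2d+2)=\sum_{i=1}^{2d+2}\frac{|\Gamma_i|}{|\Gamma_0|}
 \le\frac1{d+1}+\frac{2d+1}{d^2(d+1)}=\frac{d+1}{d^2}<1.\qedhere
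\]
\end{proof}

\begin{lem}\label{lem:Theta}
For $\sigma\in W_E$, the elements $a_\sigma,b_\sigma,c_\sigma$ are
integral, and $\Theta_E(\sigma)=\Theta_{E'}(\sigma')$.
\end{lem}
\begin{proof}
Put $u=\sigma(\Pi)/\Pi$. If $x=\Pi^iU(\Pi)$ with $U\in\bZ[[X]]$, then
$\Pi^{-i}\sigma(x)=u^iU(u\Pi)$. By Lemma \ref{lem:univ} and Theorem
\ref{thm:Del}.1, the integral elements $a_\sigma$, $\Pi^pb_\sigma$ and
$\Pi^{d+1}(\sigma(\gamma)-\gamma)$ therefore agree modulo $X^{2d+2}$ with
their counterparts for $\sigma'$. We know that
$a_{\sigma'},b_{\sigma'},c_{\sigma'}\in k'$. As $p\le d$, it follows that
$b_\sigma$ is integral and agrees with $b_{\sigma'}$ modulo $X^{d+2}$.

Since $S$ has degree $d/p$, formula \eqref{eq:abc} expresses
$\Pi^{d+1}c_\sigma$ as a fixed polynomial over $\bZ$ in $\Pi$, $b_\sigma$,
$\Pi^p\beta$ and $\Pi^{d+1}(\sigma(\gamma)-\gamma)$. So it agrees with
$\Pi'^{\,d+1}c_{\sigma'}$ modulo $X^{d+2}$. Hence $c_\sigma$ is integral
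with residue class $c_{\sigma'}$. Together with $n_\sigma=n_{\sigma'}$,
this proves the lemma.
\end{proof}

\begin{prop}\label{prop:rho}
{\rm 1.} The representation $\rho_E$ has no non-zero $P_E$-fixed vector.\\
{\rm 2.} We have $\det\rho_E(x)=\kappa(\bar x)$ for $x\in\cO_E^\times$.\\
{\rm 3.} For every tame character $\mu$ of $E^\times$ and every standard
character $\Psi$ of $E$,
\[
 \varepsilon(\rho_E\otimes\mu,s,\Psi)=-\lambda_{d+1}\,\mu(\varphi)\,q^{1/2-s}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:Theta}, $\rho_E$ is trivial on $I_E^1$ and corresponds
to $\rho_{E'}$. So 3 follows from Proposition \ref{prop:eqchar} and
Theorem \ref{thm:Del}. We also have $\Theta_E(I_E)=Q$, and hence
$\Theta_E(P_E)=Q_0$. This gives 1, because $(1,0,1)$ acts on $V$ by
$\psi_0(1)$.

The character $\det\rho_E$ is trivial on $I_E^1$, that is, on $U_E^1$.
So it is tame, and its restriction to $I_E$ factors through
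$Q/Q_0\simeq\mu_{d+1}$. By Lemma \ref{lem:V}, it is there the product of
all characters, which has order $2$ for odd $p$ and is trivial for $p=2$.
This gives 2.
\end{proof}

\section{Determinant and epsilon factor}\label{sec:end}
We return to $E=K(\varphi)$ with $\varphi^{n'}=\zeta\varpi$. The constant
$R$ of Subsection \ref{ssec:const} enters only through the following
identity.

\begin{lem}\label{lem:sign}
We have
$-\lambda_{n'}^d\,\lambda_{d+1}\,\kappa(n')^{n+1}R^f=(-1)^{n-1+\epsilon_0f}$.
\end{lem}
\begin{proof}
Let $p$ be odd. Gauss's evaluation of the quadratic sum and the
Hasse--Davenport relation give $G(\kappa)=(-\epsilon(p)\sqrt p)^f$, that
is, $(-\epsilon(p))^f=-\kappa(2)\fg$. Therefore
\[
 R^f=\bigl(-\kappa(-n')\fg\bigr)^n=(-1)^n\kappa(n')^n\fg^{-n},\qquad
 \lambda_{n'}^d\lambda_{d+1}=\kappa(n')\fg^{n-d}\cdot\fg^d.
\]
The left hand side of the identity is thus $(-1)^{n-1}$, and
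$\epsilon_0=0$.

Let $p=2$. Then $n$ is even, $\lambda_{n'}^d=1$ and
$\lambda_{d+1}=(-1)^{fd(d+2)/8}$. So we need
\[
 \frac{d(d+2)}8+\frac{n(n-2)}8\equiv\epsilon_0\pmod2.
\]
Both summands are even if $d\ge8$, and both are odd if $d=4$. If $d=2$,
their sum is $1+n'(n'-1)/2\equiv(n'+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the conditions of Proposition \ref{prop:char} for
$\tau=\tau_{\zeta,\chi,c}$, which has dimension $n$ by Lemma \ref{lem:V}.

Since $P_K=P_E$ and $\xi$ is tame, $\tau|_{P_K}$ is a sum of conjugates of
$\rho_E|_{P_E}$. So (i) follows from Proposition \ref{prop:rho}.1.

By Proposition \ref{prop:rho}.2 and \eqref{eq:xi}, and because
$\kappa^d=\kappa$, we have
\begin{equation}\label{eq:detE}
 \det(\rho_E\otimes\xi)(x)=\kappa(\bar x)^{n+1}\chi(\bar x)
 \quad\text{for }x\in\cO_E^\times.
\end{equation}
By \eqref{eq:det} and Lemma \ref{lem:lambda}, $\det\tau$ is given on
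$\cO_K^\times$ by $\kappa^{(n'-1)d}\kappa^{n+1}\chi=\chi$. This is (ii).

Let $\omega$ be a tame character of $K^\times$, and put
$\mu=\xi\cdot(\omega\circ\Nr_{E/K})$. Then
$\tau\otimes\omega=\Ind_{E/K}(\rho_E\otimes\mu)$, and
$\psi_K\circ\Tr_{E/K}=\Psi(n'\,\cdot)$ with $\Psi$ standard. Using
\eqref{eq:ind}, Lemma \ref{lem:lambda} and \eqref{eq:scale}, and then
\eqref{eq:detE}, Proposition \ref{prop:rho}.3 and \eqref{eq:xi}, we obtain
\begin{align*}
 \varepsilon(\tau\otimes\omega,s,\psi_K)
 &=\lambda_{n'}^d\,\det(\rho_E\otimes\mu)(n')\,
 \varepsilon(\rho_E\otimes\mu,s,\Psi)\\
 &=-\lambda_{n'}^d\lambda_{d+1}\kappa(n')^{n+1}R^f\cdot
 \chi(n')\,c\;\omega\bigl(n'^{\,n}\Nr_{E/K}(\varphi)\bigr)\,q^{1/2-s}.
\end{align*}
Here $\Nr_{E/K}(\varphi)=(-1)^{n'-1}\zeta\varpi$, and
$(-1)^{n'}\equiv(-1)^n\pmod{\fp_K}$. By Lemma \ref{lem:sign}, the last
expression equals \eqref{eq:target}. This is (iii).
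\end{proof}

\end{document}
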